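\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate,1]{label=(\roman*)}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\rd}{\mathrm d}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\emph{#1}}

\title{Global V-Representability in Time-Dependent Density Functional Theory: The Case of General Finite Lattices}
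\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canc\`es and Duez proved that every interacting density of the two-electron Hubbard dimer is reproduced at all times by a Kohn--Sham system, in both the variational and the geometric formulations of time-dependent density functional theory. We treat arbitrary finite connected lattices, even electron numbers and density-density interactions. In the geometric formulation, we prove global $V$-representability from every Slater state with the right density, provided that no proper set of sites carries an even integer mean charge on a set of times of positive measure. This condition is generic, and it always holds for Hubbard dimers and trimers. Without it, a relaxed form of the geometric equation still has a global solution. In the variational formulation, we determine all the systems for which every interacting density without empty or full sites is globally representable from every compatible initial state. They are the trees carrying two electrons or two holes.
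\end{abstract}

\tableofcontents

\section{Introduction}

Time-dependent density functional theory (TDDFT) computes the density of interacting electrons from an auxiliary system of independent ones, the Kohn--Sham system \cite{KS65,RG84,vL99}. The conventional formulation comes from a variational principle (VP), and steers the auxiliary system with a real local potential $v$. A more recent one comes from a geometric principle (GP), and uses an imaginary local potential $iw$ \cite{geoPRL,geoPRA}. In either case one needs to know that a suitable potential exists. This is the non-interacting $V$-representability problem.

For short times, much is known. On the torus, local well-posedness was established in \cite{LLO26a,LLO26b} for VP and in \cite{geoTorus} for GP. On a finite lattice, the potential solves a linear system whose matrix depends on the Kohn--Sham state, and it exists as long as this matrix is invertible; see \cite{FT12} for VP and \cite{geoPRA} for GP. Marques, D'Amico and Pittalis \cite{MDP26} recently proved that the VP matrix is invertible at the ground states of almost every static potential, for hopping amplitudes of a common sign. They also formalized the continuation of the solution up to the first \emph{singular time}, at which invertibility is lost. Obstructions specific to lattices are discussed in \cite{Baer08,LU08,RVA18}.

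We know of only one result that goes past singular times. Canc\`es and Duez \cite{CD26} showed that for two electrons on two sites, every interacting density is representable globally in time, for VP as well as for GP. They also described all the solutions. Their analysis uses explicit coordinates on the Bloch sphere, where the density leaves one sign (VP) or one angle (GP) undetermined.

In this work, we consider $2n$ electrons on any finite connected graph. The two principles then behave very differently.
\begin{itemize}
\item For VP, the theorem of \cite{CD26} extends to two electrons on any tree, as long as the density vanishes only at leaves, and likewise to two holes. For every other graph and filling, the Kohn--Sham dynamics can break down in finite time, although it starts from a regular state and no site becomes empty or full (Theorem~\ref{thm:VP}).
\item For GP, global representability holds on every graph and at every filling, under a generic condition on the density. The Kohn--Sham state may meet the singular set infinitely often. For the remaining densities we solve a relaxed equation, and an example shows that the original one may have no solution (Theorem~\ref{thm:GP} and Example~\ref{ex:star}).
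\end{itemize}
For the dimer, the side conditions hold automatically and we recover the main theorem of \cite{CD26}. The key point for GP is an integrable bound on the velocity of the Kohn--Sham state that does not depend on how close this state is to the singular set.

Section~\ref{sec:statement} introduces the models and states the main results. Section~\ref{sec:VP} discusses VP. Section~\ref{sec:GP} treats GP for general prescribed densities, and Section~\ref{sec:int} applies the outcome to interacting ones. The remaining proofs are gathered in Section~\ref{sec:proofs}.

\section{Statement of the problem}\label{sec:statement}

\subsection{Formulation of the interacting and non-interacting models}

Let $\Lambda=\{1,\dots,d\}$, $d\ge2$, be the set of sites, and let $h$ be a real symmetric $d\times d$ matrix with zero diagonal. The \emph{bonds} are the pairs $\{j,k\}$ with $h_{jk}\ne0$, and we assume that they form a connected graph $G$. There are $2n$ electrons, with $1\le n\le d-1$.

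Vectors of $\R^d$ are identified with diagonal matrices, and $\|\cdot\|$ is the Euclidean or Hilbert--Schmidt norm. Inner products are antilinear on the left. For $y\in\R^d$ and $S\subset\Lambda$ we write $y_S=\sum_{j\in S}y_j$. The letter $A$ always denotes a subset of $\Lambda$ other than $\emptyset$ and $\Lambda$. We set
\[
\R^d_0:=\{y\in\R^d\mid y_\Lambda=0\},\qquad \Delta:=\{r\in[0,1]^d\mid r_\Lambda=n\}.
\]
The polytope $\Delta$ is the convex hull of the indicator vectors $\one_S$ with $|S|=n$.

Let $a_{j\sigma}$ be the fermionic annihilation operators and $\hat n_j=\sum_\sigma a_{j\sigma}^\dagger a_{j\sigma}$. Given any function $U:\Z^d\to\R$, a potential $u\in L^1(0,T;\R^d)$ and a normalized $2n$-electron state $\Psi_0$, the interacting dynamics is
\begin{equation}\label{eq:int}
i\dot\Psi=H_u(t)\Psi,\quad\Psi(0)=\Psi_0,\qquad H_u(t):=\sum_{j,k,\sigma}h_{jk}a_{j\sigma}^\dagger a_{k\sigma}+U(\hat n)+u(t)\cdot\hat n .
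\end{equation}
By a \emph{Hubbard model} we mean the case $U(\hat n)=\frac12\sum_jU_j\hat n_j(\hat n_j-1)$ with all $U_j>0$. To a state $\Psi$ we attach the vectors $f_j$ and the one-body density matrix $\Gamma^\Psi$ defined by
\[
f_j:=2^{-1/2}(a_{j\uparrow}\Psi,a_{j\downarrow}\Psi),\qquad \Gamma^\Psi_{jk}:=\langle f_k,f_j\rangle .
\]
One has $0\le\Gamma^\Psi\le1$ and $\tr\Gamma^\Psi=n$. The \emph{interacting density} is $\rho^u(t):=\diag\Gamma^{\Psi(t)}\in\Delta$. It counts electron pairs, so it is half the density used in \cite{CD26}.

For a Hermitian matrix $\Gamma$, define $J(\Gamma):=\diag(-i[h,\Gamma])\in\R^d_0$ and $K_\Gamma v:=J(-i[v,\Gamma])$. Explicitly,
\[
J(\Gamma)_j=2\sum_kh_{jk}\Im\Gamma_{kj},\qquad (K_\Gamma v)_j=2\sum_kh_{jk}\Re\Gamma_{jk}\,(v_j-v_k).
\]
Thus $K_\Gamma$ is a Laplacian on $G$ with real weights of either sign. The current into $A$ and the kinetic energy across its boundary are
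\begin{equation}\label{eq:cut}
J(\Gamma)_A=2\sum_{j\in A,\,k\notin A}h_{jk}\Im\Gamma_{kj},\qquad
\kappa_A(\Gamma):=\one_A\cdot K_\Gamma\one_A=2\sum_{j\in A,\,k\notin A}h_{jk}\Re\Gamma_{jk}.
\end{equation}
We collect some standard facts. The third one goes back to Smith \cite{Smi66}.

\begin{proposition}\label{prop:basic}
Let $\Psi$ solve \eqref{eq:int}, and let $\Gamma=\Gamma^\Psi$.
\begin{enumerate}
\item There are Hermitian operators $M_j(t)$, of norm at most $C(1+\|u(t)\|)$, such that
\begin{equation}\label{eq:f}
i\dot f_j=\sum_kh_{jk}f_k+M_jf_j .
\end{equation}
The hole vectors $\tilde f_j:=2^{-1/2}(a_{j\uparrow}^\dagger\Psi,a_{j\downarrow}^\dagger\Psi)$ satisfy a system of the same form with $-h$ in place of $h$, and $\langle\tilde f_k,\tilde f_j\rangle=(1-\overline\Gamma)_{jk}$.
\item One has $\dot\Gamma=-i[h+u,\Gamma]+I(\Psi)$, where the matrix $I(\Psi)$ has zero diagonal and is a bounded function of $\Psi$ alone. In particular $\dot\rho^u=J(\Gamma)$ and $\rho^u\in W^{2,1}(0,T;\Delta)$.
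\item Every Hermitian matrix with spectrum in $[0,1]$ and trace $n$ is the one-body density matrix of a spin-singlet state.
\end{enumerate}
\end{proposition}
\begin{proof}See Section~\ref{ssec:basic}.\end{proof}

Kohn--Sham states are closed-shell Slater determinants. We identify them with their density matrices, which form the compact connected real-analytic manifold $\cM$ of rank-$n$ orthogonal projectors on $\C^d$. For $\gamma\in\cM$ and $X$ Hermitian,
\[
P_\gamma X:=[[X,\gamma],\gamma]=(1-\gamma)X\gamma+\gamma X(1-\gamma)
\]
is the orthogonal projection of $X$ on the tangent space at $\gamma$, and $\|P_\gamma X\|=\|[X,\gamma]\|\le\|X\|$. Following \cite{geoPRA,CD26}, the two non-interacting dynamics are
\begin{align}
&\text{(VP)}&\dot\gamma&=-i[h+v,\gamma],\label{eq:VP}\\
&\text{(GPc)}&\dot\gamma&=-i[h+v_c,\gamma]-P_\gamma w.\label{eq:GP}
\end{align}
In \eqref{eq:GP}, the potential $v_c\in L^1(0,T;\R^d)$ is given, and GP is the case $v_c=0$. A \emph{VP-trajectory} is a curve $\gamma\in W^{1,1}(0,T;\cM)$ solving \eqref{eq:VP} a.e.\ for some $v\in L^1(0,T;\R^d)$. A \emph{GPc-trajectory} is such a curve solving \eqref{eq:GP} a.e.\ for some measurable $w:(0,T)\to\R^d$. A trajectory \emph{reproduces} $\rho$ if $\diag\gamma=\rho$ on $[0,T]$. These are the function spaces of \cite{CD26}, where it is shown that $w$ cannot in general be taken integrable.

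\subsection{Singular states and singular times}

A VP-trajectory reproducing $\rho$ satisfies $\dot\rho=J(\gamma)$ and the van Leeuwen equation
\begin{equation}\label{eq:vL}
\ddot\rho=q(\gamma)+K_\gamma v,\qquad q(\gamma):=J(-i[h,\gamma]).
\end{equation}
Its initial state $\gamma_0$ must therefore be \emph{compatible} with $\rho$, which means that $\diag\gamma_0=\rho(0)$ and $J(\gamma_0)=\dot\rho(0)$. Let $D(\gamma)$ be the determinant of $K_\gamma$ on $\R^d_0$. We call $\gamma$ \emph{VP-regular} if $D(\gamma)\ne0$.

A GPc-trajectory reproducing $\rho$ satisfies $\dot\rho=J(\gamma)-L_\gamma w$, where
\begin{equation}\label{eq:L}
L_\gamma w:=\diag P_\gamma w,\qquad w\cdot L_\gamma w=\|[w,\gamma]\|^2=\sum_{j,k}|\gamma_{jk}|^2(w_j-w_k)^2 .
\end{equation}
The \emph{clusters} of $\gamma$ are the connected components of the graph on $\Lambda$ that joins $j$ and $k$ when $\gamma_{jk}\ne0$. The operator $L_\gamma$ is invertible on $\R^d_0$ exactly when there is a single cluster, and we then call $\gamma$ \emph{GP-regular}. The block of $\gamma$ on a cluster is a projector, so its trace is an integer. Hence a trajectory reproducing $\rho$ is GP-regular outside the closed set
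\[
\cT_\rho:=\{t\in[0,T]\mid\rho_A(t)\in\Z\text{ for some }A\}.
\]
For $n=1$, this is the set of times at which some site is empty, as in \cite{CD26}.

We also need a form of the geometric principle for trajectories that remain singular for a positive time. Let $h^\gamma$ be obtained from $h$ by deleting the bonds between different clusters of $\gamma$. A \emph{relaxed GPc-trajectory} is defined as above, with \eqref{eq:GP} replaced by
\begin{equation}\label{eq:rel}
\dot\gamma=-i[h^\gamma+v_c,\gamma]-P_\gamma w .
\end{equation}
The two equations coincide at GP-regular states. To interpret \eqref{eq:rel}, recall that an absolutely continuous function has zero derivative a.e.\ on its zero set. The velocity of any curve in $W^{1,1}(0,T;\cM)$ is thus block diagonal for the clusters of $\gamma(t)$, for a.e.\ $t$. Among the block-diagonal tangent vectors with prescribed diagonal, \eqref{eq:rel} selects the one closest to the Schr\"odinger velocity $-i[h+v_c,\gamma]$. Taking block-diagonal parts in \eqref{eq:GP} shows that every GPc-trajectory is a relaxed one.

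\subsection{Main results}

A site is called \emph{inner} if it has at least two neighbors in $G$.

\begin{theorem}[VP-representability of interacting densities]\label{thm:VP}
Let $U$ be arbitrary.
\begin{enumerate}
\item \emph{Two electrons or two holes on a tree.} Let $G$ be a tree and $n=1$ (resp.\ $n=d-1$). Let $\Psi_0$ and $u\in L^1(0,T;\R^d)$ be such that $\rho^u_j>0$ (resp.\ $\rho^u_j<1$) on $[0,T]$ for every inner site $j$. Then there exist states $\gamma_0\in\cM$ compatible with $\rho^u$. From each of them starts a VP-trajectory reproducing $\rho^u$ on $[0,T]$, with $\|v(t)\|\le C(1+\|u(t)\|)$ a.e.\ for some constant $C$.
\item \emph{All other cases.} Assume that $G$ contains a cycle or that $2\le n\le d-2$. Then there exist $T>0$, a constant potential $u$, a singlet $\Psi_0$ and a VP-regular $\gamma_0$ compatible with $\rho^u$, such that $0<\rho_j^u<1$ on $[0,T]$ for all $j$, and no VP-trajectory starting from $\gamma_0$ reproduces $\rho^u$ on $[0,T]$.
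\end{enumerate}
\end{theorem}
\begin{proof}See Sections~\ref{ssec:tree} and~\ref{ssec:break}.\end{proof}

\begin{theorem}[GPc-representability of interacting densities]\label{thm:GP}
Let $G$, $n$, $U$, $\Psi_0$ and $T$ be arbitrary. Let $u,v_c\in L^1(0,T;\R^d)$, and let $\gamma_0\in\cM$ satisfy $\diag\gamma_0=\rho^u(0)$.
\begin{enumerate}
\item \emph{Global representability.} If $|\cT_{\rho^u}|=0$, there is a GPc-trajectory starting from $\gamma_0$ that reproduces $\rho^u$ on $[0,T]$.
\item \emph{Validity of the condition.} For Hubbard models with $d\le3$, one always has $|\cT_{\rho^u}|=0$. In general, if
\begin{equation}\label{eq:H}
\rho^u_A(0)\notin\Z\quad\text{or}\quad\kappa_A(\Gamma^{\Psi_0})\ne0\qquad\text{for each }A,
\end{equation}
then $|\cT_{\rho^{u+c}}|=0$ for almost every static potential $c\in\R^d$.
\item \emph{Arbitrary interacting densities.} With no condition on $\cT_{\rho^u}$, there is a relaxed GPc-trajectory starting from $\gamma_0$ that reproduces $\rho^u$ on $[0,T]$. Every such trajectory satisfies $[w,\gamma]\in L^p(0,T)$ for all $p<2$.
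\end{enumerate}
\end{theorem}
\begin{proof}See Section~\ref{sec:int}.\end{proof}

Condition \eqref{eq:H} involves only $\Psi_0$. It holds outside a closed null set of states, or of singlet states. It also holds whenever $K_{\Gamma^{\Psi_0}}$ is definite on $\R^d_0$, even if the initial density is uniform.

The dimer is the case $d=2$, $n=1$, $h_{12}=-\tau$. It has no inner site, so Theorem~\ref{thm:VP}~(i) and Theorem~\ref{thm:GP}~(i)--(ii) contain \cite[Theorem~2.3]{CD26}.

\section{The VP-representability problem}\label{sec:VP}

On a tree, the density determines the current through every bond. For two electrons, this current fixes the angle between the vectors $if_k$ and $f_l$ attached to the ends of the bond. We copy these angles into the complex plane, one bond at a time, and obtain a Kohn--Sham orbital. The construction never inverts $K_\gamma$, so singular times play no role in it.

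Breakdown has two different causes. When $2\le n\le d-2$, a Slater state can have almost no coherence across a cut while a correlated state with the same density has a lot. A short pulse then creates a current that the Kohn--Sham system cannot carry. When $G$ has a cycle, the currents through a cut can be saturated in opposite directions. We show that the Kohn--Sham dynamics can reach such a state with $D(\gamma)^2$ decreasing to zero at a nonzero rate, and it then has no continuation.

Two examples complement Theorem~\ref{thm:VP}. In both, $n=1$ and $h_{jk}=-1$ on bonds.

\begin{example}[The condition at inner sites cannot be dropped]
On the three-site chain, let $\Psi_0$ be the Slater state with orbital $(1,0,-1)/\sqrt2$, and let $\gamma_0$ project on $(1,0,1)/\sqrt2$. These data are compatible. Duhamel's formula for \eqref{eq:f} gives $\|f_2(t)\|\le\int_0^t\|f_1+f_3\|=o(t)$. For any $v\in L^1$, it gives $|\varphi_2(t)|=\sqrt2\,t+o(t)$ for the Kohn--Sham orbital $\varphi$. The two densities therefore differ for all small $t>0$.
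\end{example}

\begin{example}[A density with no compatible Slater state]
On the five-site ring, use Proposition~\ref{prop:basic}~(iii) to choose $\Psi_0$ with density matrix $\Gamma=\frac15(\psi\psi^*+e_5e_5^*)$, where $\psi=(1,i,1,-i,0)^T$. The numbers $s_j:=5\Im\Gamma_{j+1,j}$ are $1,-1,-1,0,0$. A compatible orbital $(e^{i\theta_j}/\sqrt5)_j$ would satisfy $\sin(\theta_{j+1}-\theta_j)=s_j+c$ for some constant $c$, and the first two equations force $c=0$. The five increments would then add up to $\pi/2$ modulo $\pi$, which is impossible. So $\rho^u$ is not VP-representable from any state of $\cM$, whatever $u$ and $T$.
\end{example}

\section{The GP and GPc-representability problems}\label{sec:GP}

We now prescribe a general density. Let $b$ be the $1$-periodic function equal to $s(1-s)$ on $[0,1]$. For $r\in\Delta$ and $y\in\R^d_0$, set
\[
N_r(y):=\sum_A\frac{|y_A|}{\sqrt{b(r_A)}}\in[0,\infty],\qquad\text{with }0/0:=0 .
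\]
The first lemma controls $L_\gamma^{-1}$ by the density alone. It rests on Yamada's inequality \cite{Yam61}, which says that an integer-valued random variable with mean $s$ has variance at least $b(s)$.

\begin{lemma}\label{lem:coercive}
Let $\gamma\in\cM$, $r=\diag\gamma$, and let $y\in\R^d_0$ satisfy $N_r(y)<\infty$. Then $|y\cdot w|\le N_r(y)\,\|[w,\gamma]\|$ for all $w\in\R^d$.
\end{lemma}
\begin{proof}See Section~\ref{ssec:coercive}.\end{proof}

The second lemma is an integrated form of the first. Let $\Theta(s):=\int_0^sb^{-1/2}$, which is continuous and increasing.

\begin{lemma}\label{lem:transport}
Let $\gamma\in\cM$, $r=\diag\gamma$ and $r'\in\Delta$. There is $\gamma'\in\cM$ with $\diag\gamma'=r'$ and
\[
\|\gamma'-\gamma\|\le\sum_A|\Theta(r'_A)-\Theta(r_A)| .
\]
\end{lemma}
\begin{proof}See Section~\ref{ssec:transport}.\end{proof}

Bounds of order $\|r'-r\|^{1/2}$ are known from work on the Paulsen problem \cite{KLLR,HM} and on the Schur--Horn map \cite{CL24,Tam26}, and Tam \cite{Tam26} constructs continuous lifts of semialgebraic paths of diagonals. Our proof uses diagonal scaling of a generic subspace, as in \cite{Ati82,HM}. We need the more precise form above because it can be summed along a path, which a H\"older bound cannot.

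For $\rho\in W^{1,1}(0,T;\Delta)$, define
\[
g_\rho(t):=N_{\rho(t)}(\dot\rho(t)).
\]
This function is finite a.e., since $\dot\rho_A=0$ a.e.\ on $\{\rho_A\in\Z\}$. Its integrability is a question about square roots of real functions. The next estimate is a $W^{2,1}$ version of the weak-$L^2$ bound of Ghisi and Gobbino for $C^{1,1}$ functions \cite{GG13}.

\begin{lemma}\label{lem:root}
For real-valued $f\in W^{2,1}(0,T)$ and $\lambda>0$,
\[
\big|\{\dot f^2>\lambda^2|f|\}\big|\le\pi\lambda^{-2}\big(\|\ddot f\|_{L^1}+|\dot f(0)|+|\dot f(T)|\big).
\]
Consequently, $\|g_\rho\|_{L^p}\le C(d,T,p)\,\|\dot\rho\|_{W^{1,1}}^{1/2}$ for all $\rho\in W^{2,1}(0,T;\Delta)$ and $1\le p<2$.
\end{lemma}
\begin{proof}See Section~\ref{ssec:root}.\end{proof}

These three lemmas lead to the following result.

\begin{theorem}[The GPc-representability problem]\label{thm:general}
Let $\rho\in W^{1,1}(0,T;\Delta)$ and $v_c\in L^1(0,T;\R^d)$, and let $\gamma_0\in\cM$ satisfy $\diag\gamma_0=\rho(0)$.
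\begin{enumerate}
\item Every relaxed GPc-trajectory reproducing $\rho$ satisfies
\begin{equation}\label{eq:apriori}
\|[w,\gamma]\|\le\|h\|+g_\rho\qquad\text{a.e.}
\end{equation}
\item If $g_\rho\in L^1(0,T)$ and $|\cT_\rho|=0$, some GPc-trajectory starting from $\gamma_0$ reproduces $\rho$.
\item If $\rho\in W^{2,1}(0,T;\Delta)$, some relaxed GPc-trajectory starting from $\gamma_0$ reproduces $\rho$.
\end{enumerate}
\end{theorem}
\begin{proof}See Section~\ref{ssec:general}.\end{proof}

For the dimer, the hypotheses of (ii) are the necessary and sufficient conditions of \cite[Theorem~4.1]{CD26}.

\begin{remark}
The range $p<2$ in Theorem~\ref{thm:GP} is optimal. Take $v_c=0$, and suppose that $A$ is a cluster of $\gamma_0$ and that $\dot\rho_A(0)\ne0$. By Proposition~\ref{prop:basic}~(iii), this occurs for interacting densities when $2\le n\le d-2$. Inequality \eqref{eq:yamada} below gives $\|\gamma(t)-\gamma_0\|^2\ge b(\rho_A(t))\ge ct$ for small $t$, with $c>0$. Hence neither $\dot\gamma$ nor $[w,\gamma]$ belongs to $L^2$. A similar square-root obstruction appears in \cite[Example~4.5]{Tam26}.
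\end{remark}

\section{Singular time crossing for interacting densities}\label{sec:int}

It remains to see when $\cT_{\rho^u}$ is negligible.

\begin{proposition}\label{prop:null}
Let $u\in L^1(0,T;\R^d)$.
\begin{enumerate}
\item For Hubbard models with $d\le3$, one has $|\cT_{\rho^u}|=0$.
\item Under \eqref{eq:H}, one has $|\cT_{\rho^{u+c}}|=0$ for almost every $c\in\R^d$.
\end{enumerate}
\end{proposition}
\begin{proof}See Section~\ref{ssec:null}.\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GP}]
By Proposition~\ref{prop:basic}, $\rho^u\in W^{2,1}(0,T;\Delta)$. Lemma~\ref{lem:root} then gives $g_{\rho^u}\in L^p(0,T)$ for all $p<2$. Points (i) and (iii) follow from Theorem~\ref{thm:general}, and (ii) is Proposition~\ref{prop:null}.
\end{proof}

Some condition is needed in Theorem~\ref{thm:GP}~(i).

\begin{example}\label{ex:star}
Consider a Hubbard model on the star with leaves $1,\dots,4$ and center $5$, with $h_{j5}=-1$, $n=1$ and $u=0$. The orbitals $e_1-e_2$ and $e_3-e_4$ lie in $\ker h$ and have disjoint supports. The singlet with one electron in each is therefore stationary, with density $(\frac14,\frac14,\frac14,\frac14,0)$. A GPc-trajectory reproducing this density has $\gamma e_5=0$ at all times. Applying \eqref{eq:GP} to $e_5$ gives $\gamma he_5=0$ a.e., hence also at $t=0$. This fails when $\gamma_0$ projects on $\frac12(1,1,1,1,0)$, although this state has the right density.
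\end{example}

This example has an empty site. We do not know whether \eqref{eq:GP} always has a global solution when $|\cT_{\rho^u}|>0$ but no site is ever empty or full.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:basic}}\label{ssec:basic}

Let $\hat T$ be the hopping term of $H_u$. We have $a_{j\sigma}\hat T=\hat Ta_{j\sigma}+\sum_kh_{jk}a_{k\sigma}$ and $a_{j\sigma}\hat n=(\hat n+e_j)a_{j\sigma}$. This gives \eqref{eq:f} with
\[
M_j=\hat T+U(\hat n+e_j)+u\cdot\hat n+u_j .
\]
The adjoint relations give the system for $\tilde f_j$, and the anticommutation relations give its Gram matrix. Differentiating $\langle f_k,f_j\rangle$ yields (ii), with
\[
I(\Psi)_{jk}=-i\big\langle f_k,\big(U(\hat n+e_j)-U(\hat n+e_k)\big)f_j\big\rangle .
\]

For (iii), let $c^\dagger_{l\sigma}$ create an electron in the $l$-th vector of an orthonormal eigenbasis of the given matrix. The vector of eigenvalues lies in $\Delta$, so it is a convex combination $\sum_{|S|=n}\alpha_S\one_S$. Take the singlet
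\[
\Psi=\sum_S\sqrt{\alpha_S}\prod_{l\in S}c^\dagger_{l\uparrow}c^\dagger_{l\downarrow}|\mathrm{vac}\rangle .
\]
Two of these determinants differ in at least two spin-orbitals, so cross terms do not contribute to $\Gamma^\Psi$. Hence $\Gamma^\Psi$ is the given matrix.\qed

\subsection{Proof of Theorem~\ref{thm:VP} (i)}\label{ssec:tree}

\proofstep{Reductions.} A curve $\gamma$ solves \eqref{eq:VP} if and only if $1-\overline\gamma$ solves it with $(-h,-v)$ in place of $(h,v)$. The argument below uses only \eqref{eq:f}. Applied to the hole vectors, it therefore covers $n=d-1$, and we may assume $n=1$. Write $\rho=\rho^u$, so that $\rho_j=\|f_j\|^2$.

If $d\ge3$, root the tree at an inner site $o$. If $d=2$, split $[0,T]$ into finitely many closed intervals on each of which one site has positive density. Use that site as the root and treat the intervals in turn; the state reached at the end of one is compatible for the next. In both cases, we may assume that every site having a child has positive density throughout. Below, $O(X)$ denotes a quantity bounded a.e.\ by $C(1+\|u(t)\|)X$.

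\proofstep{Construction of the orbital.} For a site $l$ with parent $k$, fix a sign $\eta_l$ and set
\[
\hat f_k:=\frac{f_k}{\|f_k\|},\qquad y_l:=\Im\langle\hat f_k,f_l\rangle,\qquad R_l:=f_l-iy_l\hat f_k,\qquad z_l:=\eta_l\|R_l\|+iy_l .
\]
Since $y_l=\Re\langle i\hat f_k,f_l\rangle$, we have $\|R_l\|^2=\rho_l-y_l^2$, that is $|z_l|^2=\rho_l$. Define recursively
\[
\varphi_o:=\sqrt{\rho_o},\qquad\varphi_l:=\omega_kz_l,\quad\text{where }\omega_k:=\varphi_k/|\varphi_k| .
\]
All these functions are absolutely continuous, with derivatives $O(1)$. They satisfy
\begin{equation}\label{eq:match}
|\varphi_j|^2=\rho_j\ \text{ at each site},\qquad\Im(\overline{\varphi_k}\varphi_l)=\Im\langle f_k,f_l\rangle\ \text{ on each bond}.
\end{equation}
In particular, $\varphi(0)\varphi(0)^*$ is compatible with $\rho$.

Conversely, let $\gamma_0=\psi\psi^*$ be compatible, with $\psi_o>0$. Apply the first formula in \eqref{eq:cut} to the subtree rooted at $l$. It gives $\Im(\overline{\psi_k}\psi_l)=\Im\langle f_k,f_l\rangle(0)$. So $\overline{\psi_k}\psi_l/|\psi_k|$ has the same modulus and imaginary part as $z_l(0)$, and we can choose the signs $\eta_l$ so that $\varphi(0)=\psi$.

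\proofstep{Construction of the potential.} Let $\zeta:=i\dot\varphi-h\varphi$. By \eqref{eq:match} and \eqref{eq:f},
\[
\Im(\overline{\varphi_j}\zeta_j)=\tfrac12\dot\rho_j-\sum_kh_{jk}\Im\langle f_j,f_k\rangle=0 .
\]
It suffices to prove that $\zeta_j=O(|\varphi_j|)$. Indeed, set $v_j:=\zeta_j/\varphi_j$ where $\varphi_j\ne0$, and $v_j:=0$ elsewhere. Then $v$ is real, $v=O(1)$, and $i\dot\varphi=(h+v)\varphi$ a.e., so that $\gamma=\varphi\varphi^*$ is the required trajectory.

The estimate is clear at sites having a child, where $|\varphi_j|$ is bounded below. Let $l$ be a site without children, with parent $k$. As $k$ is its only neighbor, \eqref{eq:f} reads $\dot f_l=-ih_{lk}f_k+O(\|f_l\|)$. Using $|y_l|\le\|f_l\|$, we obtain successively
\[
\dot y_l=-h_{lk}\|f_k\|+O(\|f_l\|),\qquad
\dot R_l=-ih_{lk}f_k+ih_{lk}\|f_k\|\hat f_k+O(\|f_l\|)=O(\|f_l\|).
\]
The norm is $1$-Lipschitz, so $\dot z_l=-ih_{lk}\|f_k\|+O(\|f_l\|)$. Finally,
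\[
\dot\varphi_l=\dot\omega_kz_l+\omega_k\dot z_l=-ih_{lk}\varphi_k+O(|\varphi_l|),
\]
which is the desired estimate on $\zeta_l$.\qed

\subsection{Proof of Theorem~\ref{thm:VP} (ii)}\label{ssec:break}

We use the matrix-tree theorem in the following form. For a Laplacian on $m$ sites with real weights, the determinant on $\R^m_0$ is $m$ times the \emph{tree sum}, that is, the sum over spanning trees of the product of the weights.

\subsubsection*{The case $2\le n\le d-2$}

\proofstep{VP-regular states are dense.} Since $D$ is real-analytic on $\cM$, it suffices to show that $D\not\equiv0$. No entry $\gamma_{jk}$ vanishes identically on $\cM$, so we can pick $\gamma$ with no zero entry. Pick $x\in\R^d$ such that the bond lengths $|x_j-x_k|$ are positive and distinct. Then exactly one spanning tree has maximal total length. By the matrix-tree theorem, $s\mapsto D(e^{isx}\gamma e^{-isx})$ is a trigonometric sum in which this total length occurs as a frequency exactly once, with a nonzero coefficient. Hence $D\not\equiv0$.

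\proofstep{Choice of the data.} Let $A=\{1,2\}$. Choose a real block-diagonal projector $p$, of rank $1$ on $A$ and rank $n-1$ on $\Lambda\setminus A$, with all diagonal entries in $(0,1)$. This is possible because $1\le n-1\le d-3$. Let $\{j_0,k_0\}$ be a bond with $j_0\in A$ and $k_0\notin A$. For $\delta>0$ small, the real matrix
\[
\Gamma_0:=\diag p+\delta(e_{j_0}e_{k_0}^*+e_{k_0}e_{j_0}^*)
\]
has its spectrum in $(0,1)$, and $\kappa_A(\Gamma_0)\ne0$. Choose a VP-regular $\gamma_0$ so close to $p$ that $\Gamma:=\Gamma_0+\gamma_0-p$ has its spectrum in $(0,1)$ and
\begin{equation}\label{eq:gap}
2\sum_{j\in A,\,k\notin A}|h_{jk}|\,|(\gamma_0)_{jk}|<|\kappa_A(\Gamma)| .
\end{equation}
Let $\Psi_0$ be a singlet with density matrix $\Gamma$, and let $u=\frac{\pi}{2T}\one_A$. The matrices $\Gamma$ and $\gamma_0$ have the same diagonal and the same imaginary part, so $\gamma_0$ is compatible with $\rho^u$.

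\proofstep{Comparison of the currents.} By Proposition~\ref{prop:basic}~(ii), the derivative of $e^{itu}\Gamma^{\Psi(t)}e^{-itu}$ is bounded independently of $u$. For small $T$, we thus have $0<\rho^u_j<1$ on $[0,T]$. Moreover $\Gamma^{\Psi(T)}_{kj}=i\Gamma_{kj}+O(T)$ for $j\in A$ and $k\notin A$, so \eqref{eq:cut} gives
\[
\dot\rho^u_A(T)=\kappa_A(\Gamma)+O(T).
\]
Along any VP-trajectory starting from $\gamma_0$, conjugation by $\exp(i\int_0^tv)$ shows that $|\gamma_{jk}(T)|\le|(\gamma_0)_{jk}|+\|h\|T$. Hence $|J(\gamma(T))_A|$ is at most the left-hand side of \eqref{eq:gap} plus $O(T)$, uniformly in $v$. For small $T$, this excludes $J(\gamma(T))=\dot\rho^u(T)$.

\subsubsection*{The case where $G$ has a cycle and $n\in\{1,d-1\}$}

\proofstep{A singular state.} Take a spanning tree and a bond outside it. Delete a bond of the tree that lies on the path between the ends of this extra bond, and let $A$ be one of the two resulting components. Then $A$ and $\Lambda\setminus A$ induce connected subgraphs of $G$, and at least two bonds join them. Choose a site $j_0$ that belongs to some of these joining bonds but not to all.

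Let $x=\one_A$. For a real unit vector $\varphi$, put $p=\varphi\varphi^T$ if $n=1$ and $p=1-\varphi\varphi^T$ if $n=d-1$, and set
\[
\gamma_*:=e^{i\pi x/2}pe^{-i\pi x/2},\qquad\mu:=J(\gamma_*)_A=-2\sum_{j\in A,\,k\notin A}h_{jk}p_{jk} .
\]
Write $\mu=\mu_1+\mu_2$, where $\mu_1$ collects the bonds containing $j_0$. Both terms are nonzero polynomials in $\varphi$. Flipping the sign of $\varphi_{j_0}$ flips $\mu_1$ and leaves $\mu_2$ unchanged. So $\{\mu_1\mu_2<0\}$ is a nonempty open set.

The entries of $\gamma_*$ across the cut are imaginary. Thus $K_{\gamma_*}$ is the direct sum of the Laplacians on $A$ and on $\Lambda\setminus A$, with weights $2h_{jk}\varphi_j\varphi_k$ up to a common sign. On any connected graph, the tree sum for these weights is a nonzero homogeneous polynomial in $\varphi$. This follows by induction on the number of sites. If removing $j$ leaves the graph connected, the terms of degree one in $\varphi_j$ add up to $2\varphi_j\sum_kh_{jk}\varphi_k$ times the tree sum of the smaller graph, where $k$ runs over that smaller graph.

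We can therefore fix $\varphi$ such that
\begin{equation}\label{eq:choice}
0<p_{jj}<1\ \text{ for all }j,\qquad 0<|\mu|<|\mu_2-\mu_1|,\qquad\ker K_{\gamma_*}=\operatorname{span}(\one_\Lambda,x).
\end{equation}

\proofstep{An interacting state with the same density and current.} Consider the compact convex set
\[
\cC:=\{\Gamma\mid0\le\Gamma\le1,\ \diag\Gamma=\diag p\}.
\]
We claim that $J(\gamma_*)$ is an interior point of $J(\cC)$ in $\R^d_0$. If not, $\gamma_*$ maximizes $y\cdot J$ on $\cC$ for some nonzero $y\in\R^d_0$. Differentiating along the curves $s\mapsto e^{-isv}\gamma_*e^{isv}$, which lie in $\cC$, gives $K_{\gamma_*}y=0$. By \eqref{eq:choice}, $\mu$ is then the maximum or the minimum of $J(\cdot)_A$ on $\cC$. But flipping the sign of $\varphi_{j_0}$, and then taking the complex conjugate, produces elements of $\cC$ with values $\pm(\mu_2-\mu_1)$. This contradicts \eqref{eq:choice} and proves the claim.

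Hence there are $\varepsilon>0$ and $\Gamma_1\in\cC$ with $J(\Gamma_1)=(1+\varepsilon)J(\gamma_*)$. The matrix
\[
\Gamma_*:=\frac{\Gamma_1+\varepsilon\diag p}{1+\varepsilon}
\]
lies in $\cC$, has its spectrum in $(0,1)$, and satisfies $J(\Gamma_*)=J(\gamma_*)$. A small real symmetric perturbation on one bond of the cut preserves these properties, so we may also assume $\kappa_A(\Gamma_*)\ne0$.

Let $\rho$ be the interacting density, defined and smooth for all $t\in\R$, generated by $u=\lambda x$ and by a singlet with density matrix $\Gamma_*$ at $t=0$. By Proposition~\ref{prop:basic}~(ii), the number
\[
\nu:=x\cdot\big(\ddot\rho(0)-q(\gamma_*)\big)
\]
is an affine function of $\lambda$ with slope $\kappa_A(\Gamma_*)$. We fix $\lambda$ so that $\mu\nu>0$.

\proofstep{No trajectory leaves $\gamma_*$ forward in time.} Let $\adj K_\gamma$ be the adjugate of $K_\gamma$ on $\R^d_0$. Define the smooth tangent vector field
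\[
Y(t,\gamma):=-i\big[D(\gamma)h+(\adj K_\gamma)(\ddot\rho(t)-q(\gamma)),\,\gamma\big].
\]
We can always take $v(t)\in\R^d_0$. By \eqref{eq:vL}, every VP-trajectory reproducing $\rho$ then satisfies
\begin{equation}\label{eq:desing}
D(\gamma)\dot\gamma=Y(t,\gamma),\qquad\text{hence}\qquad\frac{\rd}{\rd t}D(\gamma)^2=2\,\rd D(\gamma)[Y(t,\gamma)]\quad\text{a.e.}
\end{equation}
By \eqref{eq:choice}, $D(\gamma_*)=0$ and $\adj K_{\gamma_*}=a\,x^0(x^0)^T$, where $a\ne0$ and $x^0$ is the projection of $x$ on $\R^d_0$. So $Y_*:=Y(0,\gamma_*)=-ia\nu[x,\gamma_*]$, whose entries for $j\in A$, $k\notin A$ are $a\nu p_{jk}$. Since $K_\gamma$ is linear in $\gamma$, Jacobi's formula and \eqref{eq:cut} give
\begin{equation}\label{eq:sign}
\rd D(\gamma_*)[Y_*]=a\,\kappa_A(Y_*)=-a^2\mu\nu<0 .
\end{equation}
If a VP-trajectory with $\gamma(0)=\gamma_*$ reproduced $\rho$ for small $t>0$, then \eqref{eq:desing} and \eqref{eq:sign} would make $D(\gamma(t))^2$ negative. So there is no such trajectory.

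\proofstep{A regular trajectory reaches $\gamma_*$.} Solve the smooth system
\[
\frac{\rd t}{\rd s}=D(\gamma),\qquad\frac{\rd\gamma}{\rd s}=Y(t,\gamma),\qquad(t,\gamma)|_{s=0}=(0,\gamma_*).
\]
By \eqref{eq:sign}, $D(\gamma)<0$ on some interval $(0,s_0]$. Thus $t$ decreases strictly from $0$ to some $-t_0$. We take $s_0$ small enough that $0<\rho_j<1$ on $[-t_0,t_0]$ for all $j$.

As a function of $t\in[-t_0,0)$, the curve $\gamma$ is VP-regular and solves \eqref{eq:VP} with $v=K_\gamma^{-1}(\ddot\rho-q(\gamma))$. This potential is integrable, because $v\,\rd t/\rd s$ is bounded. By \eqref{eq:vL}, $\diag\gamma$ and $\rho$ have the same second derivative. Their values and first derivatives agree at $t=0$, so $\gamma$ reproduces $\rho$ on $[-t_0,0]$.

Let $\gamma_0$ be its value at $t=-t_0$. Where $D\ne0$, the first equation in \eqref{eq:desing} is a smooth ODE. So any VP-trajectory that starts from $\gamma_0$ at time $-t_0$ and reproduces $\rho$ coincides with $\gamma$ on $[-t_0,0)$. It reaches $\gamma_*$ at $t=0$ and cannot be continued. Translating $[-t_0,t_0]$ to $[0,T]$ concludes the proof.\qed

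\subsection{Proof of Lemma~\ref{lem:coercive}}\label{ssec:coercive}

Let $\lambda_l\in[0,1]$ be the eigenvalues of the block $(\gamma_{jk})_{j,k\in A}$. Their sum is $r_A$. Since $\gamma^2=\gamma$,
\begin{equation}\label{eq:yamada}
\sum_{j\in A,\,k\notin A}|\gamma_{jk}|^2=\sum_l\lambda_l(1-\lambda_l)\ge b(r_A).
\end{equation}
Indeed, the middle term is concave on the polytope $\{\lambda\in[0,1]^{|A|}\mid\sum_l\lambda_l=r_A\}$. It is therefore minimal at a vertex, and a vertex has at most one non-integer coordinate.

Relabel the sites so that $w_1\le\dots\le w_d$, and put $A_l=\{l+1,\dots,d\}$. As $y_\Lambda=0$, summation by parts gives
\[
y\cdot w=\sum_{l=1}^{d-1}(w_{l+1}-w_l)\,y_{A_l}.
\]
For $j\in A_l$ and $k\notin A_l$, we have $w_j-w_k\ge w_{l+1}-w_l\ge0$. So \eqref{eq:L} and \eqref{eq:yamada} give $(w_{l+1}-w_l)\sqrt{b(r_{A_l})}\le\|[w,\gamma]\|$. Summing over $l$ proves the lemma.\qed

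\subsection{Proof of Lemma~\ref{lem:transport}}\label{ssec:transport}

Write $\gamma=ZZ^*$, where $Z\in\C^{d\times n}$ and $Z^*Z=1$. For $|S|=n$, let $\alpha_S:=|\det Z_S|^2$, where $Z_S$ consists of the rows indexed by $S$. The projectors for which all $\alpha_S$ are positive are dense in $\cM$. Since $\cM$ is compact and $\Theta$ is continuous, it suffices to treat such a $\gamma$, with $r'$ in the relative interior $\Delta^\circ$ of $\Delta$.

For $x\in\R^d$, let $\gamma_x:=e^xZ(Z^*e^{2x}Z)^{-1}Z^*e^x$ be the projector on the range of $e^xZ$. Its derivative in the direction $w$ is $P_{\gamma_x}w$. By the Cauchy--Binet formula,
\[
F(x):=\tfrac12\log\det(Z^*e^{2x}Z)=\tfrac12\log\sum_{|S|=n}\alpha_Se^{2x_S}.
\]
The first expression gives $\nabla F(x)=\diag\gamma_x$, so the Hessian of $F$ is $L_{\gamma_x}$. The second shows that $\nabla F$ takes its values in $\Delta^\circ$ and that the Hessian is positive definite on $\R^d_0$. It also gives $F(x)\ge\max_Sx_S-C$, so $F(x)-r''\cdot x$ is coercive on $\R^d_0$ for every $r''\in\Delta^\circ$. Hence $\nabla F$ is a diffeomorphism from $\R^d_0$ onto $\Delta^\circ$, and it maps $0$ to $r$.

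Let $x(s)$ be the preimage of $r(s):=r+s(r'-r)$, and let $\gamma(s):=\gamma_{x(s)}$. Then $L_{\gamma(s)}\dot x=r'-r$. By \eqref{eq:L} and Lemma~\ref{lem:coercive},
\[
\|\dot\gamma\|^2=\|[\dot x,\gamma]\|^2=\dot x\cdot(r'-r)\le N_{r(s)}(r'-r)\,\|\dot\gamma\| .
\]
Therefore $\gamma':=\gamma(1)$ satisfies $\|\gamma'-\gamma(0)\|\le\int_0^1N_{r(s)}(r'-r)\,\rd s=\sum_A|\Theta(r'_A)-\Theta(r_A)|$.\qed

\subsection{Proof of Lemma~\ref{lem:root}}\label{ssec:root}

On the relatively open set $\{\dot f\ne0\}$, put $\sigma:=\lambda^2f/\dot f^2$ and $\psi:=\dot f\arctan\sigma$. The function $\psi$ is locally absolutely continuous there, and
\[
\dot\psi=\frac{\lambda^2}{1+\sigma^2}+\ddot f\Big(\arctan\sigma-\frac{2\sigma}{1+\sigma^2}\Big).
\]
The two terms in the parenthesis have the same sign and modulus at most $\pi/2$, so their difference has modulus at most $\pi/2$. The set $E:=\{\dot f^2>\lambda^2|f|\}$ is contained in $\{\dot f\ne0\}$, and $|\sigma|<1$ on it. Hence
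\[
\tfrac12\lambda^2\one_E\le\dot\psi+\tfrac\pi2|\ddot f|\qquad\text{a.e.\ on }\{\dot f\neq0\}.
\]
Integrate over each component of $\{\dot f\ne0\}$ and sum. Since $|\psi|\le\frac\pi2|\dot f|$, only the endpoints $0$ and $T$ can give boundary terms. This proves the first estimate.

For $s\in[0,n]$, we have $b(s)\ge\frac12\min_{0\le k\le n}|s-k|$, with $k$ an integer. Applying the first estimate to the finitely many functions $\rho_A-k$ gives $|\{g_\rho>\lambda\}|\le C(d,T)\lambda^{-2}\|\dot\rho\|_{W^{1,1}}$. The $L^p$ bound follows by integrating in $\lambda$.\qed

\subsection{Proof of Theorem~\ref{thm:general}}\label{ssec:general}

\proofstep{Proof of (i).} Multiply \eqref{eq:rel} by $w$ and take the trace. By \eqref{eq:L} and Lemma~\ref{lem:coercive},
\[
\|[w,\gamma]\|^2=-i\tr\big(h^\gamma[\gamma,w]\big)-w\cdot\dot\rho\le(\|h\|+g_\rho)\,\|[w,\gamma]\| .
\]
This is \eqref{eq:apriori}. In particular, $\|\dot\gamma\|\le\bar g:=2\|h\|+\|v_c\|+g_\rho$ a.e.

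\proofstep{Proof of (ii): away from $\cT_\rho$.} For GP-regular $\gamma$, set
\[
w(t,\gamma):=L_\gamma^{-1}\big(J(\gamma)-\dot\rho(t)\big)\in\R^d_0,\qquad X(t,\gamma):=-i[h+v_c(t),\gamma]-P_\gamma w(t,\gamma).
\]
The vector field $X$ is tangent to $\cM$. On compact sets of GP-regular states, it is bounded and Lipschitz in $\gamma$, with constants that are integrable in $t$. Moreover $\diag X(t,\gamma)=\dot\rho(t)$.

Let $I$ be a compact interval disjoint from $\cT_\rho$. At its left endpoint, start from any state with the prescribed density. The Carath\'eodory solution of $\dot\gamma=X(t,\gamma)$ reproduces $\rho$, so it stays in the compact set $\{\gamma\in\cM\mid\diag\gamma\in\rho(I)\}$, which consists of GP-regular states. It therefore exists on all of $I$, and its speed is at most $\bar g$ by (i).

\proofstep{Proof of (ii): crossing $\cT_\rho$.} We jump across a small neighborhood of $\cT_\rho$, in the spirit of Moreau's catching-up scheme \cite{Mor77}. For $s\le t$, we have
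\begin{equation}\label{eq:chain}
\sum_A|\Theta(\rho_A(t))-\Theta(\rho_A(s))|\le\int_s^tg_\rho .
\end{equation}
To see this, replace $b$ by $b+\varepsilon$ in the definition of $\Theta$, apply the chain rule, and let $\varepsilon\to0$.

The set $O_m:=\{t\in[0,T]\mid\operatorname{dist}(t,\cT_\rho)<1/m\}$ has finitely many components. Since $\cT_\rho$ is closed and null, $|O_m|\to0$. Define $\gamma^m:[0,T]\to\cM$ from left to right, with $\gamma^m(0)=\gamma_0$. On each component of $[0,T]\setminus O_m$, solve $\dot\gamma^m=X(t,\gamma^m)$. For $t$ in the closure of a component of $O_m$ with left endpoint $s$, use Lemma~\ref{lem:transport} and \eqref{eq:chain} to choose $\gamma^m(t)$ with
\[
\diag\gamma^m(t)=\rho(t),\qquad\|\gamma^m(t)-\gamma^m(s)\|\le\int_s^tg_\rho .
\]
No regularity in $t$ is required of this choice. We have $\diag\gamma^m=\rho$ on $[0,T]$, and the triangle inequality gives
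\[
\|\gamma^m(t)-\gamma^m(s)\|\le\int_s^t\bar g+2\int_{O_m}\bar g\qquad\text{for all }0\le s\le t\le T .
\]
The last term tends to zero. Extract a subsequence that converges on a countable dense set of times. By the above estimate, it converges uniformly to a curve $\gamma$ with $\|\gamma(t)-\gamma(s)\|\le\int_s^t\bar g$. Thus $\gamma\in W^{1,1}(0,T;\cM)$, $\gamma(0)=\gamma_0$ and $\diag\gamma=\rho$.

A compact interval disjoint from $\cT_\rho$ is disjoint from $O_m$ for large $m$. On such an interval, dominated convergence lets us pass to the limit in the integral form of $\dot\gamma^m=X(t,\gamma^m)$. Hence \eqref{eq:GP} holds a.e.\ outside $\cT_\rho$, with the measurable potential $w(t,\gamma(t))$. As $|\cT_\rho|=0$, this proves (ii).

\proofstep{Proof of (iii): approximation.} Fix $r\in\Delta$ with $r_A\notin\Z$ for all $A$, and let $\rho^\varepsilon:=(1-\varepsilon)\rho+\varepsilon r$ for $0<\varepsilon<1$. For $k\in\Z$,
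\[
\rho^\varepsilon_A(t)=k\quad\Longleftrightarrow\quad\rho_A(t)=r_A+\frac{k-r_A}{1-\varepsilon}.
\]
The last expression is injective in $\varepsilon$, and at most countably many level sets of $\rho_A$ have positive measure. So there is a sequence $\varepsilon_m\to0$ such that $\rho^m:=\rho^{\varepsilon_m}$ satisfies $|\cT_{\rho^m}|=0$. By Lemma~\ref{lem:root}, the functions $g_{\rho^m}$ are bounded in $L^{3/2}$.

By Lemma~\ref{lem:transport} and (ii), there are GPc-trajectories $\gamma^m$, with potentials $w^m$, that reproduce $\rho^m$ and satisfy $\gamma^m(0)\to\gamma_0$. By (i), $[w^m,\gamma^m]$ and $\xi^m:=P_{\gamma^m}w^m$ are bounded in $L^{3/2}$. Along a subsequence, $\gamma^m\to\gamma$ uniformly and $\xi^m\rightharpoonup\xi$ in $L^{3/2}$. The limit $\gamma$ belongs to $W^{1,1}(0,T;\cM)$, starts from $\gamma_0$, reproduces $\rho$, and satisfies
\begin{equation}\label{eq:limit}
\dot\gamma=-i[h+v_c,\gamma]-\xi .
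\end{equation}

\proofstep{Proof of (iii): identification of the limit.} Fix a partition of $\Lambda$ and a rational $\delta>0$. Let $E$ be the Borel set of times at which the clusters of $\gamma(t)$ are the blocks of this partition, each block being connected through pairs with $|\gamma_{jk}(t)|\ge2\delta$. Countably many such sets cover $[0,T]$. It therefore suffices to find a measurable $w$ on $E$ for which \eqref{eq:rel} holds a.e.\ on $E$.

Let $\Pi$ be the projection on block-diagonal matrices. Write $w^m=\bar w^m+\tilde w^m$, where $\bar w^m$ is constant on each block and $\tilde w^m$ has zero mean on each block. For large $m$, the connecting pairs satisfy $|\gamma^m_{jk}(t)|\ge\delta$, uniformly for $t\in E$. By \eqref{eq:L}, it follows that
\[
\|\tilde w^m\|\le C\delta^{-1}\|[w^m,\gamma^m]\|\qquad\text{on }E .
\]
Hence $\tilde w^m$ and $[\bar w^m,\gamma^m]$ are bounded in $L^{3/2}(E)$. Along a subsequence, $\tilde w^m\rightharpoonup w$, and then $P_{\gamma^m}\tilde w^m\rightharpoonup P_\gamma w$.

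The commutator $[\bar w^m,\gamma^m]$ has zero diagonal blocks, while $\gamma$ is block diagonal on $E$. Therefore
\[
\Pi P_{\gamma^m}\bar w^m=\Pi\big[[\bar w^m,\gamma^m],\gamma^m-\gamma\big]\longrightarrow0\qquad\text{in }L^{3/2}(E).
\]
We conclude that $\Pi\xi=\Pi P_\gamma w=P_\gamma w$ on $E$. Finally, $\gamma=\Pi\gamma$ on $E$ implies $\dot\gamma=\Pi\dot\gamma$ a.e.\ on $E$. Applying $\Pi$ to \eqref{eq:limit} gives \eqref{eq:rel}, since $\Pi h=h^\gamma$ on $E$.\qed

\subsection{Proof of Proposition~\ref{prop:null}}\label{ssec:null}

\proofstep{Proof of (i).} Here $n=1$ or $n=d-1$. Assume that $|\cT_{\rho^u}|>0$. If $n=1$, some $f_j$ vanishes on a set $E$ of positive measure. By \eqref{eq:f}, $\sum_kh_{jk}f_k=0$ a.e.\ on $E$. At these times, the kernel of $\Gamma^\Psi$ contains the nonzero orthogonal real vectors $e_j$ and $he_j$. If $n=d-1$, the hole vectors give the same conclusion for $1-\overline{\Gamma^\Psi}$. In both cases the matrix in question is nonnegative with trace one, so $d=2$ is impossible.

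For $d=3$, it follows that $\Gamma^\Psi$ equals a fixed real projector $p$ a.e.\ on $E$. Then $\Psi(t)$ is proportional to the corresponding Slater determinant $\Phi$. The component of $\Psi$ orthogonal to $\Phi$ vanishes a.e.\ on $E$, and so does its derivative. Hence $\Phi$ is an eigenvector of $H_u(t)$ for some $t$.

Let $\varphi$ and $\chi$ be real unit vectors in the range and in the kernel of $p$. Moving both electrons from $\varphi$ to $\chi$ gives a determinant orthogonal to $\Phi$, whose inner product with $H_u(t)\Phi$ is $\pm\sum_kU_k\varphi_k^2\chi_k^2$. This sum must vanish, so $\varphi$ and $\chi$ have disjoint supports. Thus $p$ is diagonal, and each site is full or empty. Some bond joins a full site to an empty one, and hopping along it shows that $\Phi$ is not an eigenvector. This is a contradiction.

\proofstep{Proof of (ii).} We combine analyticity with a strong-potential limit, as is done for a static problem in \cite{MDP26}. Fix $A$ and $t\in(0,T]$. By the Dyson series, $c\mapsto\rho_A^{u+c}(t)$ is real-analytic on $\R^d$. We show that it is not identically equal to an integer. Then $\{c\mid\rho_A^{u+c}(t)\in\Z\}$ is null, and Fubini's theorem gives the result.

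Take $c=\lambda\one_A$ with $\lambda\to+\infty$. Let
\[
\hat N_A:=\sum_{j\in A}\hat n_j,\qquad B:=\sum_{j\in A,\,k\notin A,\,\sigma}h_{jk}a^\dagger_{j\sigma}a_{k\sigma},\qquad H^\circ:=H_u-B-B^\dagger .
\]
Then $[\hat N_A,H^\circ]=0$ and $[\hat N_A,B]=B$. If $\Psi$ solves \eqref{eq:int} with potential $u+c$, the state $\chi_\lambda(s):=e^{i\lambda s\hat N_A}\Psi(s)$ solves
\[
i\dot\chi_\lambda=\big(H^\circ+e^{i\lambda s}B+e^{-i\lambda s}B^\dagger\big)\chi_\lambda .
\]
It is bounded in $W^{1,1}$ uniformly in $\lambda$. An integration by parts in Duhamel's formula shows that it converges uniformly to the solution of $i\dot\chi_\infty=H^\circ\chi_\infty$ with $\chi_\infty(0)=\Psi_0$.

Put $\beta_\lambda:=\langle\chi_\lambda,B\chi_\lambda\rangle$. Then $\Re\beta_\lambda(0)=\kappa_A(\Gamma^{\Psi_0})$ and $\dot\rho_A^{u+c}(s)=\Im(e^{i\lambda s}\beta_\lambda(s))$. Integrating by parts,
\[
\lambda\big(\rho_A^{u+c}(t)-\rho^u_A(0)\big)=\kappa_A(\Gamma^{\Psi_0})-\Re\big(e^{i\lambda t}\beta_\lambda(t)\big)+\Re\int_0^te^{i\lambda s}\dot\beta_\lambda(s)\,\rd s .
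\]
The integrand equals
\[
ie^{i\lambda s}\langle\chi_\lambda,[H^\circ,B]\chi_\lambda\rangle+i\langle\chi_\lambda,[B^\dagger,B]\chi_\lambda\rangle .
\]
The second term is purely imaginary. The integral of the first tends to zero, by the uniform convergence of $\chi_\lambda$ and the Riemann--Lebesgue lemma.

In particular, $\rho_A^{u+c}(t)\to\rho_A^u(0)$. If $\rho_A^{u+c}(t)$ were a fixed integer for all $c$, that integer would be $\rho^u_A(0)$, and we would have
\[
\kappa_A(\Gamma^{\Psi_0})=\Re\big(e^{i\lambda t}\beta_\infty(t)\big)+o(1).
\]
Adding this relation at $\lambda$ and at $\lambda+\pi/t$ gives $\kappa_A(\Gamma^{\Psi_0})=0$, which contradicts \eqref{eq:H}.\qed

\end{document}
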